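\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{defi}[lemma]{Definition}

\newcommand{\cz}{\mathbb{C}}
\newcommand{\ez}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\tS}{\widetilde{\mathcal{S}}}
\newcommand{\tGamma}{\widetilde{\Gamma}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\fnorm}[1]{\Vert#1\Vert_{\mathrm{F}}}
\newcommand{\conv}{\circledast}

\title{RIP-like Properties in Subsampled Blind Deconvolution:\\
A Short Proof by Clipping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lee and Junge that subsampled
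convolution over two Gaussian dictionaries nearly preserves inner products
between rank-1 matrices with approximately sparse factors, under a spectral
flatness condition on one factor. The original proof rests on generic chaining
for chaos processes and on entropy estimates at all scales. Ours uses only the
Gaussian concentration inequality and nets of radius $1/2$. Clipping the Fourier
coefficients at the net points makes the measurements Lipschitz functions of the
dictionaries, and spectral flatness is used once, in a deterministic inequality
that undoes the clipping. The argument lowers the factor $\log^5 n$ in the sample
complexity to $\log^2 n$. It also yields the restricted orthogonality theorem of
Lee and Junge with no further work.
\end{abstract}

\section{Introduction}

\subsection{Subsampled convolution of sparse and flat signals}

In subsampled blind deconvolution, one observes $m$ of the $n$ entries of a
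circular convolution $\Phi u \conv \Psi v$ and seeks the coefficient vectors
$u,v\in\cz^n$. The dictionaries $\Phi,\Psi\in\cz^{n\times n}$ are known.
Throughout this paper, they are independent and have i.i.d.\ $CN(0,1/n)$ entries.
The observed indices form an arbitrary fixed set $\Omega\subset\{1,\dots,n\}$ of
size $m$, and $S_\Omega:\cz^n\to\cz^m$ is the restriction to $\Omega$. As in the
lifting approach of Ahmed, Recht, and Romberg \cite{ARR}, the measurements are
described by the linear operator $\A:\cz^{n\times n}\to\cz^m$ with
\[
\A(uv^\top)=\sqrt{\frac nm}\,S_\Omega(\Phi u\conv\Psi v).
\]

Lee and Junge \cite{LJ} study $\A$ under two priors. Write $F$ for the unitary
DFT matrix.
\begin{description}
\item[A1 Approximate sparsity:] A coefficient vector is approximately $s$-sparse
if it lies in
\[
\tGamma_s:=\{u\in\cz^n:\ \norm{u}_1\le\sqrt s\,\norm{u}_2\}.
\]
\item[A2 Spectral flatness:] A signal is flat at level $\mu$ if it lies in
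\[
\calC_\mu:=\{x\in\cz^n:\ n\norm{Fx}_\infty^2\le\mu\norm{Fx}_2^2\}.
\]
\end{description}
Imposing sparsity on both factors and flatness on one of them gives the random
sets
\begin{align*}
\tS_1&:=\{uv^\top:\ u\in\tGamma_{s_1},\ v\in\tGamma_{s_2},\ \Phi u\in\calC_{\mu_1}\},\\
\tS_2&:=\{uv^\top:\ u\in\tGamma_{s_1},\ v\in\tGamma_{s_2},\ \Psi v\in\calC_{\mu_2}\}.
\end{align*}
Here and below, $n\ge2$, $s_1,s_2\in\{1,\dots,n\}$, and $\mu_1,\mu_2\ge1$.

\subsection{RIP-like properties}

\begin{defi}[\cite{LJ}]
For $\calS,\calS'\subset\cz^{n\times n}$, the operator $\A$ has the
$(\calS,\calS',\delta)$-restricted angle-preserving property (RAP) if
\[
\big|\langle\A(\hat X),\A(X)\rangle-\langle\hat X,X\rangle\big|
\le\delta\,\fnorm{\hat X}\fnorm{X}
\qquad\text{for all }X\in\calS,\ \hat X\in\calS'.
\]
\end{defi}

The left-hand side equals $|\langle\hat X,(\A^*\A-\mathrm{id})(X)\rangle|$. The
case $\hat X=X$ is the restricted isometry property (RIP), and the case
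$\langle\hat X,X\rangle=0$ is the restricted orthogonality property (ROP). As
usual for such properties, and as is implicit in \cite{LJ}, we take
$0<\delta\le1$. Sums of flat signals need not be flat, so the RAP on the sets
above cannot be obtained by simply polarizing the RIP. These additional
properties are what the recovery guarantees of \cite{LLJB} require.

\subsection{Main results and earlier work}

We prove a single statement about the union of the two sets.

\begin{theorem}
\label{thm:main}
Let $\beta\ge1$, $0<\delta\le1$, and $\calS:=\tS_1\cup\tS_2$. If
\begin{equation}
\label{eq:m}
m\ge C\beta\delta^{-2}\big[\mu_1s_2+\mu_2s_1+(s_1+s_2)\log n\big]\log n,
\end{equation}
where $C$ is a sufficiently large absolute constant, then $\A$ has the
$(\calS,\calS,\delta)$-RAP with probability at least $1-n^{-\beta}$.
\end{theorem}

\begin{cor}
\label{cor:LJ}
With $\beta$, $\delta$, and $C$ as above, each of the following conclusions holds
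with probability at least $1-n^{-\beta}$.
\begin{enumerate}
\item If $m\ge3C\beta\delta^{-2}(s_1+\mu_1s_2)\log^2n$, then $\A$ has the
$(\tS_1,\tS_1,\delta)$-RAP.
\item If $m\ge3C\beta\delta^{-2}(\mu_2s_1+s_2)\log^2n$, then $\A$ has the
$(\tS_2,\tS_2,\delta)$-RAP.
\item If $m\ge3C\beta\delta^{-2}(\mu_2s_1+\mu_1s_2)\log^2n$, then $\A$ has the
$(\tS_1,\tS_2,\delta)$-RAP.
\end{enumerate}
\end{cor}

\begin{proof}[Proof of Corollary~\ref{cor:LJ}]
Since $2\log n\ge1$, the bracket in \eqref{eq:m} is at most
$3(\mu_2s_1+\mu_1s_2)\log n$. This gives Part~3. The set $\tS_1$ does not depend
on $\mu_2$, so Part~1 follows from Theorem~\ref{thm:main} with $\mu_2=1$.
Likewise, Part~2 follows with $\mu_1=1$.
\end{proof}

Parts 1 and 2 are the main theorem of Lee and Junge \cite[Theorem~1.4]{LJ}, with
$\log^2n$ in place of $\log^5n$. Part~3, applied to orthogonal pairs, gives their
ROP results \cite[Theorem~1.6 and Corollary~1.7]{LJ}.\footnote{Those two
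statements print the flatness constraints on the coefficient vectors. We read them
as constraints on the signals, in agreement with the text that follows them in
\cite{LJ}, where the result is identified as the ROP for $(\tS_1,\tS_2)$.} Their
proof also has a by-product for the different model $\Psi=I_n$, which ours does not
give; see Section~\ref{sec:disc}.

The only earlier proof of their theorem that we know is the original one. It
conditions on one dictionary and applies a bilinear extension of the generic
chaining bound of Krahmer, Mendelson, and Rauhut \cite{KMR} for suprema of chaos
processes. The resulting $\gamma_2$ functional is controlled by Dudley's integral
and two entropy estimates based on Maurey's empirical method. The ROP is treated
by a second argument, which substitutes independent copies of the dictionaries.
None of these steps is needed here. Among later works, Li, Ling, Strohmer, and Wei
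\cite{LLSW} prove a local RIP around a fixed signal, for known subspaces and
without subsampling. The preprint \cite{AKR} announces an RIP without flatness, on
which we comment in Section~\ref{sec:disc}.

A direct net argument meets two obstacles. First, the flat coefficient vectors
form a random set that is not closed under differences. Second, conditioning on a
signal of flatness level $\mu$ gives a tail bound of order
$\exp(-c\delta^2m/\mu)$, so a union bound would multiply both $s_1$ and $s_2$ by
$\mu$. We avoid both by leaving flatness out of the probabilistic part. At each
point of a fixed sparse net, we clip the normalized Fourier coefficients at height
$\sqrt{\log n}$. The clipped measurements are Lipschitz in both dictionaries
jointly, and hence they concentrate. A general coefficient vector is a combination
of net points, and we approximate its spectrum by the \emph{same combination of
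the clipped spectra}. Bilinearity then carries the estimate from the net to all
approximately sparse vectors. Flatness serves only to bound the approximation
error.

The ingredients have a history. Proving an RIP by concentration and a net follows
Baraniuk et al.\ \cite{BDDW}, and the reduction from approximate to exact sparsity
is that of Plan and Vershynin \cite[Lemma~3.1]{PV}. Truncation is a classical way
to obtain a Lipschitz function. The splitting of a random image into a part
bounded in $\ell_\infty$ and a part small in $\ell_2$ appears in much greater
generality in Mendelson \cite[Theorem~C]{Men}, where it is proved by chaining; the
case we need takes a few lines. Polarization and the isotropy of $\A$ are also
used in \cite{LJ}. Our contribution is the way these are combined, namely clipping
at the net points and then extending bilinearly.

Section~\ref{sec:tools} records two standard tools, and Section~\ref{sec:clip}
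estimates the effect of clipping for fixed vectors. Theorem~\ref{thm:main} is
proved in Section~\ref{sec:proof}. We close with remarks on its hypotheses.

\subsection{Notations}

Inner products are $\langle x,y\rangle=x^*y$ and
$\langle A,B\rangle=\mathrm{tr}(A^*B)$. We write $\odot$ for the entrywise
product, $\fnorm{\cdot}$ for the Frobenius norm, and $\norm{\cdot}_{2\to2}$ for the
spectral norm. For a random scalar or vector $Z$, put
$\norm{Z}_{L_2}:=(\ez\norm{Z}_2^2)^{1/2}$. A complex vector or matrix is
\emph{standard Gaussian} if its entries are i.i.d.\ $CN(0,1)$. Logarithms are
natural, and $\lesssim$ hides an absolute constant that does not depend on the
choice of $C$ in \eqref{eq:m}.

We work in the Fourier domain, with
\[
G:=\sqrt n\,F\Phi,\qquad H:=\sqrt n\,F\Psi,\qquad W:=m^{-1/2}S_\Omega F^*.
\]
The matrices $G$ and $H$ are independent and standard Gaussian. From
$F(x\conv y)=\sqrt n\,Fx\odot Fy$ and $WW^*=I_m/m$, we get
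\begin{equation}
\label{eq:fourier}
\A(uv^\top)=W(Gu\odot Hv),\qquad \norm{W}_{2\to2}=m^{-1/2},\qquad \fnorm{W}=1.
\end{equation}

\section{Concentration and Nets}
\label{sec:tools}

\subsection{Gaussian concentration}

The one result that we quote without proof is the Gaussian concentration
inequality \cite[Theorem~5.6]{BLM}. In the complex normalization, it says that if
$\xi\in\cz^N$ is standard Gaussian and $f:\cz^N\to\mathbb{R}$ is $L$-Lipschitz for
the Euclidean norm, then
\begin{equation}
\label{eq:gauss}
\mathbb{P}\big(|f(\xi)-\ez f(\xi)|>L\sqrt t\big)\le2e^{-t}\qquad\text{for all }t>0.
\end{equation}
It is convenient to center at the $L_2$ norm.

\begin{lemma}
\label{lem:conc}
If in addition $f\ge0$ and $t\ge2$, then
$\big|f(\xi)-\norm{f(\xi)}_{L_2}\big|\le2L\sqrt t$ with probability at least
$1-2e^{-t}$.
\end{lemma}

\begin{proof}
Integrating \eqref{eq:gauss} gives $\operatorname{Var}f(\xi)\le2L^2$. Hence
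$0\le\norm{f(\xi)}_{L_2}-\ez f(\xi)\le\sqrt2\,L\le L\sqrt t$. Combine this with
\eqref{eq:gauss}.
\end{proof}

\subsection{A net for approximately sparse vectors}

The next lemma joins the usual volume bound with \cite[Lemma~3.1]{PV}.

\begin{lemma}
\label{lem:net}
For $s\in\{1,\dots,n\}$, there is a set $\calN_s\subset\cz^n$ of at most $n^{6s}$
unit vectors such that every unit vector $u\in\tGamma_s$ can be written as
\[
u=\sum_{p\in\calN_s}\lambda_p\,p,\qquad \lambda_p\ge0,\qquad \sum_p\lambda_p\le4.
\]
\end{lemma}

\begin{proof}
In the unit sphere of each $s$-dimensional coordinate subspace, choose a maximal
$1/2$-separated set. It is a $1/2$-net, and by comparison of volumes it has at
most $5^{2s}$ points. The union $\calN_s$ of these nets has at most
$(25n)^s\le n^{6s}$ points.

If $w$ lies in one of these subspaces, then some net point $p$ in that subspace
satisfies $\big\Vert w-\norm{w}_2\,p\big\Vert_2\le\norm{w}_2/2$. Iterating on the
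remainder expresses $w$ as a nonnegative combination of net points with total
weight at most $2\norm{w}_2$.

Now split $u=w_1+w_2+\cdots$ into blocks of $s$ coordinates in order of decreasing
modulus, the last block possibly shorter. Each entry of $w_{j+1}$ has modulus at
most $\norm{w_j}_1/s$, so $\norm{w_{j+1}}_2\le\norm{w_j}_1/\sqrt s$. Thus
$\sum_j\norm{w_j}_2\le1+\norm{u}_1/\sqrt s\le2$. Expanding each block as above
proves the lemma.
\end{proof}

\section{Key Clipping Estimates}
\label{sec:clip}

Set $K:=\sqrt{\log n}$. Let $\tau:\cz^n\to\cz^n$ replace each coordinate $z$ with
$|z|>K$ by $Kz/|z|$ and leave the other coordinates unchanged. This is the
Euclidean projection onto the convex set $\{x:\norm{x}_\infty\le K\}$, so it is
$1$-Lipschitz.

\subsection{Clipped Gaussian vectors}

\begin{lemma}
\label{lem:vector}
A standard Gaussian vector $g\in\cz^n$ satisfies $\norm{g-\tau(g)}_{L_2}\le1$.
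Moreover, if $2\le t\le n$, then with probability at least $1-4e^{-t}$,
\[
\norm{g-\tau(g)}_2\le3\sqrt t\qquad\text{and}\qquad\norm{g}_2\le3\sqrt n.
\]
\end{lemma}

\begin{proof}
Since $|g_1|^2$ is exponentially distributed with mean $1$,
\[
\ez\norm{g-\tau(g)}_2^2=n\,\ez(|g_1|-K)_+^2\le n\,\ez(|g_1|^2-K^2)_+=ne^{-K^2}=1.
\]
Also $\ez\norm{g}_2^2=n$. Each of $\norm{g-\tau(g)}_2$ and $\norm{g}_2$ is the
distance from $g$ to a fixed set, and so is $1$-Lipschitz. By
Lemma~\ref{lem:conc}, with the stated probability they are at most $1+2\sqrt t$
and $\sqrt n+2\sqrt t$, respectively.
\end{proof}

\subsection{Clipped measurements}

For unit vectors $p,q\in\cz^n$, define the clipped version of $\A(pq^\top)$ by
\[
Y_{p,q}:=W\big(\tau(Gp)\odot\tau(Hq)\big).
\]

\begin{lemma}
\label{lem:pair}
Fix unit vectors $p,q,\hat p,\hat q\in\cz^n$. Let $t\ge2$, and suppose that
$\eta:=K\sqrt{t/m}\le1$. Then with probability at least $1-8e^{-t}$,
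\[
\big|\langle Y_{\hat p,\hat q},Y_{p,q}\rangle
-\langle\hat p\hat q^\top,pq^\top\rangle\big|\le140\,\eta.
\]
\end{lemma}

\begin{proof}
For $\alpha\in\{\pm1,\pm i\}$, put
\[
f_\alpha:=\norm{Y_{p,q}+\alpha Y_{\hat p,\hat q}}_2,\qquad
X_\alpha:=pq^\top+\alpha\,\hat p\hat q^\top.
\]
We show that $f_\alpha$ concentrates near $\fnorm{X_\alpha}$.

Both factors in the definition of $Y_{p,q}$ are bounded entrywise by $K$, and
$\tau$ is $1$-Lipschitz. Replacing $(G,H)$ by $(G',H')$, one matrix at a time,
therefore moves $Y_{p,q}$ by at most
\[
\frac{K}{\sqrt m}\big(\fnorm{G-G'}+\fnorm{H-H'}\big).
\]
The same holds for $Y_{\hat p,\hat q}$. Hence $f_\alpha$ is a Lipschitz function of
$(G,H)\in\cz^{2n^2}$, with constant $2\sqrt2K/\sqrt m\le3K/\sqrt m$.

Next we locate $\norm{f_\alpha}_{L_2}$. For a fixed matrix $X$, \eqref{eq:fourier}
gives $\A(X)=Wz$ with $z_k=\sum_{j,l}G_{kj}X_{jl}H_{kl}$. The $z_k$ are
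independent and centered, and $\ez|z_k|^2=\fnorm{X}^2$. Thus
\begin{equation}
\label{eq:iso}
\norm{\A(X)}_{L_2}=\fnorm{W}\fnorm{X}=\fnorm{X}.
\end{equation}
With the independent standard Gaussian vectors $g=Gp$ and $h=Hq$, we have
\[
\A(pq^\top)-Y_{p,q}=W\big[(g-\tau(g))\odot h+\tau(g)\odot(h-\tau(h))\big].
\]
The entries of $h$ and $\tau(g)$ have second moments at most $1$. By independence
and Lemma~\ref{lem:vector}, each of the two terms in the bracket has $L_2$ norm at
most $1$. So $\norm{\A(pq^\top)-Y_{p,q}}_{L_2}\le2/\sqrt m$, and likewise for
$(\hat p,\hat q)$. By \eqref{eq:iso} and the triangle inequality in $L_2$,
\[
\big|\norm{f_\alpha}_{L_2}-\fnorm{X_\alpha}\big|\le4/\sqrt m\le4\eta,
\]
where we used $K^2t\ge2\log2\ge1$.

By Lemma~\ref{lem:conc}, with probability at least $1-8e^{-t}$, we have
$|f_\alpha-\fnorm{X_\alpha}|\le10\eta$ for all four values of $\alpha$. Since
$\fnorm{X_\alpha}\le2$, polarization gives
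\[
\big|\langle Y_{\hat p,\hat q},Y_{p,q}\rangle-\langle\hat p\hat q^\top,pq^\top\rangle\big|
=\frac14\Big|\sum_\alpha\alpha\big(f_\alpha^2-\fnorm{X_\alpha}^2\big)\Big|
\le10\eta\,(4+10\eta)\le140\,\eta.\qedhere
\]
\end{proof}

\section{Proof of the Main Result}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put
\[
t_j:=17\beta s_j\log n\quad(j=1,2),\qquad
\epsilon:=\sqrt{\frac{\mu_1t_2+\mu_2t_1+K^2(t_1+t_2)}{m}}.
\]
By \eqref{eq:m}, $\epsilon\le\delta\sqrt{17/C}$. We take $C\ge17$, so that
$\epsilon\le1$ and $2\le t_j\le m\le n$.

\medskip
\noindent\textbf{Step 1: A union bound.}
Let $p,\hat p$ range over $\calN_{s_1}$ and $q,\hat q$ over $\calN_{s_2}$. Apply
Lemma~\ref{lem:vector} to each $Gp$ with $t=t_1$ and to each $Hq$ with $t=t_2$.
Apply Lemma~\ref{lem:pair} to each quadruple with $t=t_1+t_2$, for which
$\eta\le\epsilon$. Outside an event of probability at most
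\[
4n^{6s_1}e^{-t_1}+4n^{6s_2}e^{-t_2}+8n^{12(s_1+s_2)}e^{-t_1-t_2}
\le16n^{-10\beta}\le n^{-\beta},
\]
all net points satisfy
\begin{gather}
\norm{Gp-\tau(Gp)}_2\le3\sqrt{t_1},\qquad
\norm{Hq-\tau(Hq)}_2\le3\sqrt{t_2},\qquad
\norm{Gp}_2,\,\norm{Hq}_2\le3\sqrt n,\label{eq:net1}\\
\big|\langle Y_{\hat p,\hat q},Y_{p,q}\rangle
-\langle\hat p\hat q^\top,pq^\top\rangle\big|\le140\,\epsilon.\label{eq:net2}
\end{gather}
Fix $G$ and $H$ with these properties. The rest of the proof is deterministic.

\medskip
\noindent\textbf{Step 2: Bilinear extension.}
Let $X=uv^\top$ and $\hat X=\hat u\hat v^\top$ belong to $\calS$. Both priors are
invariant under scaling, so we may assume that $u,v,\hat u,\hat v$ are unit
vectors. Write $u=\sum_p\lambda_pp$ and $v=\sum_q\nu_qq$ as in
Lemma~\ref{lem:net}, and set
\[
a:=\sum_p\lambda_p\,\tau(Gp),\qquad b:=\sum_q\nu_q\,\tau(Hq),\qquad
Y:=W(a\odot b)=\sum_{p,q}\lambda_p\nu_q\,Y_{p,q}.
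\]
Construct $\hat Y$ from $\hat u$ and $\hat v$ in the same way. The expansion
$X=\sum_{p,q}\lambda_p\nu_q\,pq^\top$ has the same weights as that of $Y$, and
these sum to at most $16$. The same is true of $\hat X$ and $\hat Y$. Hence
\eqref{eq:net2} gives
\begin{equation}
\label{eq:ip}
\big|\langle\hat Y,Y\rangle-\langle\hat X,X\rangle\big|\le16^2\cdot140\,\epsilon.
\end{equation}
This bound also applies to the pairs $(Y,Y)$ and $(\hat Y,\hat Y)$, so
$\norm{Y}_2,\norm{\hat Y}_2\lesssim1$.

\medskip
\noindent\textbf{Step 3: Undoing the clipping.}
By \eqref{eq:net1}, the definition of $\tau$, and the triangle inequality,
\begin{gather*}
\norm{Gu-a}_2\le12\sqrt{t_1},\qquad\norm{Hv-b}_2\le12\sqrt{t_2},\\
\norm{a}_\infty,\,\norm{b}_\infty\le4K,\qquad\norm{Gu}_2,\,\norm{Hv}_2\le12\sqrt n.
\end{gather*}
Let $E:=\A(X)-Y$. If $X\in\tS_2$, then the flatness of $\Psi v$ gives
$\norm{Hv}_\infty\le\sqrt{\mu_2/n}\,\norm{Hv}_2\le12\sqrt{\mu_2}$. Therefore
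\[
\norm{E}_2=\big\Vert W\big[(Gu-a)\odot Hv+a\odot(Hv-b)\big]\big\Vert_2
\le\frac{144\sqrt{\mu_2t_1}+48K\sqrt{t_2}}{\sqrt m}\le192\,\epsilon.
\]
If instead $X\in\tS_1$, then $\norm{Gu}_\infty\le12\sqrt{\mu_1}$, and the identity
$E=W[Gu\odot(Hv-b)+(Gu-a)\odot b]$ again gives $\norm{E}_2\le192\,\epsilon$. The
same bound holds for $\hat E:=\A(\hat X)-\hat Y$. Together with \eqref{eq:ip},
this yields
\begin{align*}
\big|\langle\A(\hat X),\A(X)\rangle-\langle\hat X,X\rangle\big|
&\le\big|\langle\hat Y,Y\rangle-\langle\hat X,X\rangle\big|
+\norm{\hat Y}_2\norm{E}_2+\norm{\hat E}_2\norm{Y}_2+\norm{\hat E}_2\norm{E}_2\\
&\lesssim\epsilon\le\delta\sqrt{17/C}.
\end{align*}
For a sufficiently large absolute constant $C$, the left-hand side is at most
$\delta$.
\end{proof}

\section{Discussions: Which Hypotheses Are Needed?}
\label{sec:disc}

Flatness enters only in Step~3, but it cannot be omitted. Take $m=n$. Let $u$ be
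the unit vector proportional to
$(\overline{G_{11}},\dots,\overline{G_{1s_1}},0,\dots,0)^\top$, and define $v$
from $H$ and $s_2$ in the same way. Keeping only the first frequency gives
\[
\norm{\A(uv^\top)}_2^2=\frac1n\norm{Gu\odot Hv}_2^2
\ge\frac1n\sum_{j\le s_1}|G_{1j}|^2\sum_{l\le s_2}|H_{1l}|^2\ge\frac{s_1s_2}{4n}.
\]
By Chebyshev's inequality, the last step holds with probability at least
$1-4/s_1-4/s_2$. For $s_1=s_2=\lceil n^{2/3}\rceil$ and large $n$, the RIP over
all sparse rank-1 matrices therefore fails, although $m/(s_1+s_2)$ grows like a
power of $n$. In particular, the flatness-free RIP in the August 2016 version of
\cite[Theorem~2]{AKR} cannot hold as stated, and it does not provide another route
to the theorem of Lee and Junge.

The randomness of both dictionaries is essential to our method, since
Lemma~\ref{lem:vector} is applied to both factors. Lee and Junge condition on one
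dictionary, and so they also obtain a variant with $\Psi=I_n$
\cite[Corollary~1.5]{LJ}. That variant comes from their proof rather than from
the statement of their theorem. With $s_1=1$ and $\mu_2=s_2$, it contains an RIP
for partial random circulant matrices of the kind proved in \cite{KMR}. We do not
claim a new proof of it.

The Fourier structure, by contrast, is used only to reach \eqref{eq:fourier}. The
proof applies unchanged to the measurements $W(Gu\odot Hv)$ for any fixed
$W\in\cz^{m\times n}$ with $WW^*=I_m/m$.

\section{Conclusion}

For two Gaussian dictionaries, the RIP-like properties of subsampled blind
deconvolution follow from Gaussian concentration and a union bound over coarse
nets, once the spectra at the net points are clipped. One argument gives the
angle-preserving and orthogonality theorems of \cite{LJ}, for approximately sparse
coefficients and any fixed sampling pattern. The dependence on $\delta$, on
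sparsity, and on flatness is retained, and three logarithmic factors are saved.

\end{document}
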